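# Finite-Gap Difference Operators And Abelian Varieties

Claude

*Autonomous unpublished manuscript*

**1. Introduction**

Let $q$ be an elliptic function. Gesztesy and Weikard proved in [GW1] that $q$ is a stationary solution of the KdV hierarchy if and only if all solutions of $\psi''+q\psi=\lambda\psi$ are meromorphic, for every $\lambda$. This is a local condition at the poles of $q$. They discuss the same problem for other soliton hierarchies in [GW2]. Chalykh, Etingof and Oblomkov showed in [CEO] that, in any number of variables, a regular integrable system of differential operators on an abelian variety is algebraically integrable when its local monodromy is trivial. They raised the question of extending their results to difference operators. A related problem, stated in [KN], §9, is to classify the operators with elliptic coefficients that have enough double-Bloch solutions.

Several families of finite-gap difference operators with elliptic coefficients are known ([KZ], [FV], [C]). Commuting difference operators have also been constructed from conditions on the zeros of a tau function depending on an auxiliary time ([KZ], [K2], [KS]). As far as I know, no criterion for arbitrary elliptic coefficients has been given, even in order two. The condition of [GW1] cannot simply be copied, because a linear difference equation with meromorphic coefficients always has meromorphic solutions.

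We give such a criterion, for coefficients on any abelian variety and any number of shifts that generate a Zariski dense subgroup: *an integrable system of difference operators is algebraically integrable if and only if, after a gauge transformation, its singularities are apparent* (theorem 3.1). This is the difference analog of the theorem of [CEO], together with its converse. For one shift, the integrability assumption is automatic (theorem 4.1).

In particular, we characterize all elliptic stationary solutions of the Toda hierarchy. Let $a\ne0$ and $b$ be elliptic functions and let $T$ be the shift by a non-torsion point $\eta$. Let $\Delta_{p,q}(x,\lambda)$ be the characteristic polynomial of the truncation of $L=T+b+aT^{-1}$ to the sites $x+p\eta,\dots,x+q\eta$. *The following conditions are equivalent:*

(i) *the pair $(a,b)$ is a stationary solution of an equation of the Toda hierarchy,*

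(ii) *for each $x_0$, the function $\Delta_{p,q}$ is holomorphic at $x=x_0$ when $p\ll0\ll q$,*

(iii) *the equation $L\psi=\lambda\psi$ has a non-zero double-Bloch solution for infinitely many $\lambda$.*

Condition (ii) is a finite test: it involves finitely many points $x_0$, and four determinants at each.

The main tool is that an ideal, or a closed subset, which is stable under a dense group of translations is trivial. This device is applied to ideals of theta functions in [D], lemmas 3.12 and 4.4. Here it turns a system with apparent singularities into a homogeneous vector bundle, and it turns endomorphisms of that bundle into difference operators. Lemma 2.4 is a difference counterpart of a criterion of Braverman, Etingof and Gaitsgory ([BEG]).

**2. The set up**

Let $X=V/\Lambda$ be a complex abelian variety of positive dimension, with function field $K$. Let $\Gamma\simeq\mathbf Z^d$ be a Zariski dense subgroup of $X$. For $\gamma\in\Gamma$, write $t_\gamma$ for the translation by $\gamma$, and $f^\gamma=f\circ t_\gamma$. The ring of difference operators is
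$$\mathcal D=\bigoplus_{\gamma\in\Gamma}K\,T^\gamma,\qquad T^\gamma f=f^\gamma T^\gamma .$$
It is a domain, since $\Gamma$ can be ordered.

For an extension $k$ of $\mathbf C$, let $K_k$ be the function field of $X_k$, that is, the fraction field of $K\otimes k$. If $k'/k$ is algebraic, then $K_{k'}=K_k\otimes_kk'$.

Prime divisors of $X_k$ are of two kinds. The *constant* ones come from prime divisors $Y$ of $X$, and we still call them $Y$. The others, the *moving* ones, dominate $X$, and their local rings contain $K\otimes k$. We write $\mathcal O_W\subset K_k$ for the local ring of a prime divisor $W$ and $v_W$ for its valuation, so that $v_W(f^\gamma)=v_{W+\gamma}(f)$.

**Lemma 2.1.–** *The only $\Gamma$-stable closed subsets of $X_k$ are $\varnothing$ and $X_k$. The only $\Gamma$-stable ideals of $K\otimes k$ are $0$ and $K\otimes k$. The $\Gamma$-invariant elements of $K_k$ are those of $k$.*

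**Proof.** For the first assertion, we may assume $k$ algebraically closed. A non-empty stable closed subset then contains a coset of $\Gamma$, which is dense.

The scheme $\operatorname{Spec}(K\otimes k)$ is the generic fiber of $X_k\to X$. The closure in $X_k$ of the zero set of a non-zero stable ideal is a proper stable closed subset, hence is empty. For the same reason, an invariant function has no poles. ∎

In particular, the $\Gamma$-orbit of a prime divisor is infinite.

A *difference module* over $K_k$ is a finite-dimensional vector space with a semilinear action $\gamma\mapsto T^\gamma$ of $\Gamma$. A basis, written as a column $e$, defines *transfer matrices* $S_\gamma\in GL_n(K_k)$ by $T^\gamma e=S_\gamma e$. They satisfy
$$S_{\gamma+\delta}=S_\delta^\gamma\,S_\gamma .\tag{2.2}$$

We say that the module has *apparent singularities* if there is a finite set $\Sigma$ of prime divisors of $X$ such that, for every prime divisor $Y$ of $X$ and every $\gamma\in\Gamma$,
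$$Y\notin\Sigma\ \text{ and }\ Y+\gamma\notin\Sigma\quad\Longrightarrow\quad S_\gamma\in GL_n(\mathcal O_Y).$$
In words, the transfer from $x$ to $x+\gamma$ does not see the singularities met on the way. A change of basis replaces $S_\gamma$ with $G^\gamma S_\gamma G^{-1}$, and $G\in GL_n(\mathcal O_Y)$ for all but finitely many $Y$. So the condition does not depend on the basis.

Let $A$ be a finitely generated commutative $\mathbf C$-subalgebra of $\mathcal D$, with fraction field $F$. Set
$$R=K\otimes F,\qquad N=\mathcal D\otimes_AF,\qquad M=K_F\otimes_RN .$$
Here $K$ and the $T^\gamma$ act on the left, and $F$ acts on the right. We call $A$ an *integrable system* if $N$ is a finitely generated $R$-module. This says that the joint eigenvalue problem for $A$, with generic eigenvalue, reduces to a first order system of finite size.

The Fitting ideals of $N$ are then $\Gamma$-stable, so $N$ is projective by lemma 2.1. Hence $\mathcal D\subset N\subset M$. The dimension $n$ of the difference module $M$ is the *rank* of $A$, and we say that $A$ has apparent singularities if $M$ does. As in [BEG] and [CEO], the system is *algebraically integrable* if it is contained in an integrable system of rank $1$.

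A family $(c_\gamma)$ in $K^*$ that satisfies (2.2) defines an automorphism $fT^\gamma\mapsto fc_\gamma T^\gamma$ of $\mathcal D$, called a *gauge transformation*. It preserves integrability and algebraic integrability. The transform of $A$ has transfer matrices $c_\gamma^{-1}S_\gamma$.

**Lemma 2.3.–** *Let $A$ be an integrable system, let $Z$ be its centralizer in $\mathcal D$, and let $B$ be the algebra of endomorphisms of the difference module $M$. Right multiplication is an anti-isomorphism from $Z\otimes_AF$ onto $B$, and $B$ is a division algebra of finite dimension over $F$.*

**Proof.** Injectivity is seen by evaluating at $1$. Let $\varphi\in B$. The ideal
$$\{f\in R\mid f\varphi(N)\subset N\}$$
is non-zero, because $N$ is finitely generated, and it is $\Gamma$-stable. By lemma 2.1 it contains $1$. Therefore $\varphi(1)=P\otimes h^{-1}$, with $P\in\mathcal D$ and $0\neq h\in A$.

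The map $\varphi$ commutes with the left action of $\mathcal D$ and with the right action of $F$. Computing $\varphi(Q)$ in these two ways for $Q\in A$ gives $QP=PQ$. Thus $P\in Z$, and $\varphi$ is right multiplication by $P\otimes h^{-1}$.

Invariant vectors of a difference module that are independent over $F$ are independent over $K_F$. Indeed, a shortest relation with one coefficient equal to $1$ would have invariant coefficients. Hence $\dim_FB\le n^2$. Since $Z\otimes_AF$ is a domain, $B$ is a division algebra. ∎

From now on, $k$ is an algebraic closure of $F$ and $M_k=M\otimes_Fk$. The endomorphism algebra of $M_k$ is $B\otimes_Fk$, which is semisimple.

If $A'\subset\mathcal D$ is a finitely generated commutative algebra containing $A$, lemma 2.3 shows that $F'=A'\otimes_AF$ is a finite field extension of $F$. We have $\mathcal D\otimes_{A'}F'=N$. So $A'$ is an integrable system of rank $n/[F':F]$, whose module is $M$ viewed over $K_{F'}$.

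**Lemma 2.4.–** *If $M_k$ is a direct sum of difference modules of dimension $1$, then $A$ is algebraically integrable.*

**Proof.** The hypothesis gives $B\otimes_Fk\simeq\prod_i\mathrm{Mat}_{m_i}(k)$ with $\sum m_i=n$. Let $c$ be the degree over $F$ of the center of $B$, and let $m^2$ be the dimension of $B$ over its center. Then $B\otimes_Fk\simeq \mathrm{Mat}_m(k)^c$, so $n=cm$.

A maximal subfield of $B$ therefore has degree $n$ over $F$. By lemma 2.3, it is generated over $F$ by some $P\in Z$. The system $A[P]$ has rank $1$. ∎

**3. The case of an integrable system**

The number $d$ of shifts is arbitrary in this section.

**Theorem 3.1.–** *Let $X$ be a complex abelian variety, let $\Gamma\simeq\mathbf Z^d$ be a Zariski dense subgroup of $X$, and let $A\subset\mathcal D$ be an integrable system. The following conditions are equivalent:*

(i) *$A$ is algebraically integrable,*

(ii) *some gauge transform of $A$ has apparent singularities.*

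**Proof.** We first show that (ii) implies (i). We may assume that $A$ itself has apparent singularities. Fix a basis $e$ of $M$ and a set $\Sigma$ as in the definition.

**Lemma 3.2.–** *The module $M_k$ is the space of rational sections of a $\Gamma$-equivariant vector bundle $E$ on $X_k$.*

**Proof.** For a prime divisor $W$ of $X_k$, let $M^0_W$ be the $\mathcal O_W$-span of $e$. We construct $\mathcal O_W$-lattices $M_W\subset M_k$ such that
$$T^\gamma M_{W+\gamma}=M_W\ \text{ for all }\gamma\text{ and }W,\qquad M_W=M^0_W\ \text{ for all but finitely many }W.\tag{3.3}$$

For a moving divisor, take $M_W=\mathcal O_WN$. Both requirements hold for these divisors, since $N$ is $\Gamma$-stable, is finitely generated, and spans $M$.

For a constant divisor $Y$, choose $\gamma$ with $Y+\gamma\notin\Sigma$; this is possible because the orbit of $Y$ is infinite. Take $M_Y=T^\gamma M^0_{Y+\gamma}$. If $\gamma'$ is another choice, then $S_{\gamma'-\gamma}\in GL_n(\mathcal O_{Y+\gamma})$, which means
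$$T^{\gamma'-\gamma}M^0_{Y+\gamma'}=M^0_{Y+\gamma}.$$
So $M_Y$ is independent of $\gamma$, and the first requirement follows. For $Y\notin\Sigma$ we may take $\gamma=0$, which gives the second.

Let $E(U)$ be the intersection of the $M_W$ over all $W$ that meet the open set $U$. This defines a coherent sheaf, lying between $\mathcal O(-D)^n$ and $\mathcal O(D)^n$ for some effective divisor $D$. It is $\Gamma$-equivariant by (3.3). The locus where it is not locally free is a proper $\Gamma$-stable closed subset, hence is empty by lemma 2.1. ∎

**Lemma 3.4.–** *The bundle $E$ is a direct sum of $\Gamma$-stable line bundles.*

**Proof.** Let $\mathcal G$ be the group of automorphisms of the total space of $E$ that are linear on fibers and cover a translation of $X_k$. It is an algebraic group of finite type: as a scheme over $X_k$, it parametrizes the isomorphisms $E\to t_x^*E$ (see [Br] for this standard construction).

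Let $H$ be the Zariski closure of the image of $\Gamma$ in $\mathcal G$. It is commutative. Its image in $X_k$ is a closed subgroup containing $\Gamma$, hence is $X_k$. If $H_0$ is the kernel of $H\to X_k$ and $E_0$ is the fiber at the origin, we get
$$X_k=H/H_0,\qquad E=H\times^{H_0}E_0 .$$

An element of $B\otimes_Fk$ is a $\Gamma$-invariant rational section of $\mathcal End(E)$. Its polar locus is $\Gamma$-stable, hence empty, and it commutes with $H$ by density. Thus $B\otimes_Fk$ is the algebra of $H$-equivariant endomorphisms of $E$, which is the commutant of $H_0$ in $\mathrm{End}(E_0)$.

Since $H_0$ is commutative, its image lies in the center of this commutant. That center is a product of copies of $k$, because $B\otimes_Fk$ is semisimple. So $E_0$ is a direct sum of $H_0$-stable lines, and $E$ is a direct sum of $H$-stable line bundles. ∎

Lemma 2.4 now gives (i).

Conversely, assume that $A$ is contained in a system $A'$ of rank $1$, with fraction field $F'$. The element $1$ is a basis of $M$ over $K_{F'}$. Write $T^\gamma\cdot1=u_\gamma\cdot1$, with $u_\gamma\in K_{F'}^*$.

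**Lemma 3.5.–** *There are a family $(c_\gamma)$ in $K^*$ satisfying (2.2) and a divisor $D$ on $X$ such that, for all $\gamma$ and all prime divisors $Y$ of $X$,*
$$v_Y(u_\gamma/c_\gamma)=\operatorname{mult}_{Y+\gamma}D-\operatorname{mult}_YD .$$

**Proof.** For a moving divisor $W$ of $X_{F'}$, the module $\mathcal O_WN$ is a fractional ideal of $\mathcal O_W$. Its valuation $m(W)$ is zero for all but finitely many $W$. Since $N$ is $\Gamma$-stable, we have $m(W+\gamma)+v_W(u_\gamma)=m(W)$. With $\Xi=\sum m(W)W$, this reads
$$\operatorname{div}u_\gamma=C_\gamma+\Xi-t_\gamma^*\Xi ,\tag{3.6}$$
where $C_\gamma$ is a combination of constant divisors.

Let $\gamma_1,\dots,\gamma_d$ be a basis of $\Gamma$, and let $U$ be a smooth complex variety with function field $F'$. Extend $\Xi$ to $X\times U$. After shrinking $U$, the identities (3.6) for $\gamma_1,\dots,\gamma_d$ hold on $X\times U$, and none of the divisors involved contains a fiber $X\times\{z\}$.

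Fix $z\in U$. Let $c_{\gamma_i}\in K^*$ and $D$ be the restrictions of $u_{\gamma_i}$ and $\Xi$ to $X\times\{z\}$. The relations $u_{\gamma_i}^{\gamma_j}u_{\gamma_j}=u_{\gamma_j}^{\gamma_i}u_{\gamma_i}$ restrict to the same relations for the $c_{\gamma_i}$. These functions therefore extend to a family satisfying (2.2). Moreover,
$$\operatorname{div}c_{\gamma_i}=C_{\gamma_i}+D-t_{\gamma_i}^*D .$$
This proves the formula of the lemma for $\gamma=\gamma_i$. Both of its sides obey the rule $h_{\gamma+\delta}(Y)=h_\delta(Y+\gamma)+h_\gamma(Y)$, so it holds for all $\gamma$. ∎

A basis of $F'$ over $F$ is a basis of $M$ over $K_F$. In this basis, $c_\gamma^{-1}S_\gamma$ is the matrix of multiplication by $u_\gamma/c_\gamma$. If neither $Y$ nor $Y+\gamma$ is a component of $D$, this element is a unit of the local ring of $Y$ on $X_{F'}$. That ring is $\mathcal O_Y\otimes_FF'$, where $\mathcal O_Y\subset K_F$. Hence $c_\gamma^{-1}S_\gamma\in GL_n(\mathcal O_Y)$, and (ii) holds. ∎

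**4. The case of one operator**

We now take $\Gamma=\mathbf Z\eta$, fix a lift of $\eta$ to $V$, and write $T=T^\eta$. Let
$$L=T^s+\ell_{s-1}T^{s-1}+\cdots+\ell_{-r}T^{-r},\qquad r,s\ge1,\quad\ell_i\in K,\quad\ell_{-r}\ne0 .$$
Put $n=r+s$ and $\ell_s=1$, and let $\lambda$ act on $\mathcal D$ as right multiplication by $L$.

The operators $T^{-r},\dots,T^{s-1}$ form a basis of $\mathcal D$ over $K[\lambda]$. They generate, because each relation
$$\lambda T^m=\sum_i\ell_i^{m\eta}\,T^{m+i}$$
can be solved for its highest or its lowest term. They are independent, because no non-zero $K$-linear combination of them lies in $\mathcal DL$.

Thus $A=\mathbf C[L]$ is an integrable system of rank $n$, with $F=\mathbf C(\lambda)$. We call $L$ *finite-gap* if this system is algebraically integrable. Equivalently, $L$ commutes with some $P\in\mathcal D$ of degree $n$ over $\mathbf C(L)$. Commutative rings of rank one are those described by line bundles on spectral curves in [K1] and [M].

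In our basis, $S=S_\eta$ is a companion matrix with entries in $K[\lambda]$ and determinant $\pm\ell_{-r}$. Set
$$S_{p,q}=S^{q\eta}\cdots S^{(p+1)\eta}S^{p\eta}\qquad(p\le q).$$
On $K[\lambda]$, the valuation $v_Y$ is the minimum of the valuations of the coefficients. For a vector or a matrix, we take the minimum over the entries. Call $Y$ *singular* if $S\notin GL_n(\mathcal O_Y)$. There are finitely many singular divisors.

A *Bloch function* is a non-zero meromorphic function $\psi$ on $V$ such that $\psi(x+l)/\psi(x)$ is constant for each $l\in\Lambda$. On an elliptic curve, these are the double-Bloch functions. By the Appell–Humbert theorem, the divisors of Bloch functions are exactly the divisors on $X$ that are algebraically equivalent to zero.

**Theorem 4.1.–** *Assume that $\mathbf Z\eta$ is Zariski dense in $X$. The following conditions are equivalent:*

(i) *$L$ is finite-gap,*

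(ii) *for each prime divisor $Y$ of $X$, the matrix $S_{p,q}$ has no pole along $Y$ when $p\ll0\ll q$,*

(iii) *for all but finitely many $\lambda\in\mathbf C$, the equation $L\psi=\lambda\psi$ has $n$ Bloch solutions $\psi_i$ with $\det(T^j\psi_i)\ne0$,*

(iv) *for infinitely many $\lambda\in\mathbf C$, the equation $L\psi=\lambda\psi$ has a Bloch solution.*

To check (ii), it is enough to take one $Y$ in each orbit that contains a singular divisor, and one interval $[p,q]$ that contains every $j$ for which $Y+j\eta$ is singular.

**Proof.** For $f\in K^*$, put $w_Y(f)=\sum_{j\in\mathbf Z}v_{Y+j\eta}(f)$. The degree of a prime divisor with respect to a polarization is positive and invariant under translation, and $\operatorname{div}f$ has degree zero. Hence:
$$\text{if the }w_Y(f)\text{ are all }\ge0,\text{ or all }\le0,\text{ then they are all zero.}\tag{4.2}$$

**Lemma 4.3.–** *Conditions* (i) *and* (ii) *are equivalent. They imply that $S_{p,q}\in GL_n(\mathcal O_Y)$ for $p\ll0\ll q$.*

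**Proof.** Assume (ii). Then $w_Y(\ell_{-r})=v_Y(\det S_{p,q})\ge0$ for all $Y$. By (4.2), we get $S_{p,q}\in GL_n(\mathcal O_Y)$.

In each orbit that contains a singular divisor, choose a finite segment containing all of them. Let $\Sigma$ be the union of these segments. A transfer between two divisors outside $\Sigma$ either avoids the segment of their orbit or crosses it entirely. In both cases it is invertible over the local ring. So $A$ has apparent singularities, and theorem 3.1 gives (i).

Assume (i). By theorem 3.1, there is $c\in K^*$ such that, for each $Y$,
$$S_{p,q}\in c^{p\eta}\cdots c^{q\eta}\ GL_n(\mathcal O_Y)\qquad(p\ll0\ll q).$$
Every entry of $S_{p,q}$ then has valuation at least $w_Y(c)$.

Give $\lambda^hT^j$ the weight $hs+j$, for $h\geq0$ and $-r\le j<s$. The relation
$$T^{m+s}=\lambda T^m-\sum_{i<s}\ell_i^{m\eta}T^{m+i}$$
shows by induction that, for $h\ge0$ and $0\le j<s$,
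$$T^{hs+j}=\lambda^hT^j+\text{terms of lower weight}.$$
So the coefficient of $T^0$ in $T^{hs}$ is a monic polynomial in $\lambda$. When $s$ divides $q-p+1$, the matrix $S_{p,q}$ therefore has an entry of valuation at most $0$.

Hence $w_Y(c)\le0$ for all $Y$. By (4.2), all $w_Y(c)$ vanish, which gives (ii). ∎

**Lemma 4.4.–** *Conditions* (i) *and* (ii) *imply* (iii).

**Proof.** Let $P\in\mathcal D$ commute with $L$ and have degree $n$ over $F$. Right multiplication by $P$ is a $K[\lambda]$-linear endomorphism of $\mathcal D$. Since $M$ is a line over $K_F\otimes_FF(P)$, its characteristic polynomial is the minimal polynomial of $P$ over $F$. This polynomial is separable, and its coefficients lie in $F\cap K[\lambda]=\mathbf C[\lambda]$.

Let $\lambda_0\in\mathbf C$ not be a root of its discriminant. The difference module $M_0=\mathcal D/\mathcal D(L-\lambda_0)$ over $K$ then has a basis $e_1,\dots,e_n$ of eigenvectors of $P$, with distinct eigenvalues in $\mathbf C$. Hence $Te_i=c_ie_i$, with $c_i\in K^*$.

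The determinants of the $S_{p,q}$ do not involve $\lambda$, so the invertibility in lemma 4.3 survives the substitution $\lambda=\lambda_0$. Thus $M_0$ has apparent singularities. In the basis $(e_i)$, this says that $w_Y(c_i)=0$ for all $Y$. We may therefore define a divisor $D_i$ on $X$ by
$$\operatorname{mult}_YD_i=\sum_{j<0}v_{Y+j\eta}(c_i),$$
and it satisfies $\operatorname{div}c_i=t_\eta^*D_i-D_i$.

The translations that preserve the isomorphism class of $\mathcal O(D_i)$ form a closed subgroup of $X$ containing $\eta$. So $D_i$ is algebraically equivalent to zero, and it is the divisor of a Bloch function $\phi_i$. The function $T\phi_i/(c_i\phi_i)$ is $\Lambda$-periodic and has no zeros or poles, hence is constant. Multiplying $\phi_i$ by the exponential of a linear form, we arrange that $T\phi_i=c_i\phi_i$.

The map $\sum f_je_j\mapsto f_i\phi_i$ from $M_0$ to meromorphic functions on $V$ is $\mathcal D$-linear. The image $\psi_i$ of $1$ satisfies $L\psi_i=\lambda_0\psi_i$. The matrix $(T^j\psi_i)$ is the product of a change of basis of $M_0$ and of $\mathrm{diag}(\phi_i)$, so its determinant is non-zero. ∎

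Clearly (iii) implies (iv). We now assume (iv) and prove (i). The first step of the next lemma is a denominator bound of the kind used for rational solutions of recurrences in [vH].

**Lemma 4.5.–** *The difference module $M_k$ has a quotient of dimension $1$.*

**Proof.** Let $\psi$ be a Bloch solution for the eigenvalue $\lambda_0$. The column $\Psi=(T^j\psi)_{-r\le j<s}$ satisfies $T\Psi=S(\lambda_0)\Psi$. For any $Y$, we have $v_{Y+j\eta}(\Psi)=0$ when $|j|$ is large. Running the recurrence from either end of the orbit gives
$$v_Y(\psi)\ge\max\Big(\sum_{j<0}v_{Y+j\eta}(S),\ \sum_{j\ge0}v_{Y+j\eta}(S^{-1})\Big).$$
For all but finitely many $Y$, one of these two sums is zero. So there is an effective divisor $D$, independent of $\psi$ and $\lambda_0$, with $\operatorname{div}\psi\ge-D$.

The poles of $u=T\psi/\psi\in K^*$ are bounded by the effective divisor
$$D'=t_\eta^*D+(D+\operatorname{div}\psi),$$
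which is algebraically equivalent to $2D$. Fix an ample divisor $\Theta$ and set $U=H^0(X,\mathcal O(2D+\Theta))\subset K$. The divisor $2D+\Theta-D'$ is ample, so it has a non-zero section $g$. Both $g$ and $f=ug$ lie in $U$.

For $u\ne0$, define $u_{(i)}$ by $u_{(0)}=1$ and $u_{(i+1)}=u^{i\eta}u_{(i)}$, for $i\in\mathbf Z$. Consider the equation
$$\sum_i\ell_i\,u_{(i)}=\lambda,\qquad u=f/g .\tag{4.6}$$
After clearing denominators, it defines a closed subset of $\mathbf C\times(U\smallsetminus0)^2$. We have just shown that the projection of this subset to the $\lambda$-line is infinite. Its generic fiber is therefore non-empty, and has a point over $k$.

This point gives a solution $u\in K_k^*$ of (4.6), with $\lambda$ the indeterminate. The module $K_k\varepsilon$ defined by $T\varepsilon=u\varepsilon$ satisfies $L\varepsilon=\lambda\varepsilon$. Hence $1\mapsto\varepsilon$ makes it a quotient of $M_k$. ∎

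**Lemma 4.7.–** *The difference module $M$ is simple.*

**Proof.** Let $M'$ be a non-zero submodule. Since $M=K(\lambda)\otimes_{K[\lambda]}\mathcal D$, the left ideal $J=M'\cap\mathcal D$ is non-zero. Division by a non-zero element of $J$ shows that $\mathcal D/J$ has finite dimension over $K$. It is also a torsion-free $K[\lambda]$-module, since it embeds in $M/M'$. So $J=\mathcal D$ and $M'=M$. ∎

Consider the intersection of all difference submodules of codimension $1$ in $M_k$. It is a proper submodule by lemma 4.5. It is stable under $\mathrm{Gal}(k/F)$, so it descends to a proper submodule of $M$, which is zero by lemma 4.7.

Thus $M_k$ embeds in a finite direct sum of modules of dimension $1$, and is itself such a sum. Lemma 2.4 gives (i), and the theorem is proved. ∎

**5. The second order case: the Toda hierarchy**

Let $L=T+b+aT^{-1}$, with $a,b\in K$ and $a\ne0$. Every three-term operator with non-zero outer coefficients has a gauge transform of this form. Write $a_j=a^{j\eta}$ and $b_j=b^{j\eta}$. For $Q\in\mathcal D$, let $Q_+$ be the sum of the terms of $Q$ of degree $\ge0$ in $T$.

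The equations of the Toda hierarchy are
$$\dot L=[f(L)_+,L],$$
where $f$ is a non-constant complex polynomial. The choice $f(L)=L$ gives the Toda lattice $\dot a=a(b-b_{-1})$, $\dot b=a_1-a$. The pair $(a,b)$ is a *stationary solution* if $[f(L)_+,L]=0$ for some such $f$.

The characteristic polynomials of the truncations of $L$ are given by
$$\Delta_{p,p-2}=0,\qquad\Delta_{p,p-1}=1,\qquad\Delta_{p,q}=(\lambda-b_q)\Delta_{p,q-1}-a_q\Delta_{p,q-2}.$$

**Theorem 5.1.–** *Assume that $\mathbf Z\eta$ is Zariski dense in $X$. The following conditions are equivalent:*

(i) *$(a,b)$ is a stationary solution of the Toda hierarchy,*

(ii) *for each prime divisor $Y$ of $X$, the polynomial $\Delta_{p,q}$ has no pole along $Y$ when $p\ll0\ll q$,*

(iii) *the equation $L\psi=\lambda\psi$ has a Bloch solution for infinitely many $\lambda$.*

**Proof.** In the basis $(1,T^{-1})$, induction on $q$ gives
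$$S=\begin{pmatrix}\lambda-b&-a\\1&0\end{pmatrix},\qquad S_{p,q}=\begin{pmatrix}\Delta_{p,q}&-a_p\Delta_{p+1,q}\\ \Delta_{p,q-1}&-a_p\Delta_{p+1,q-1}\end{pmatrix}.\tag{5.2}$$
For $p\ll0$, the function $a_p$ is a unit along $Y$. So (ii) is condition (ii) of theorem 4.1, and it can be tested on the four determinants in (5.2). It remains to identify (i) with the finite-gap property. This is classical, and we include the argument.

The operator $L$ is finite-gap if and only if it commutes with some $P\in\mathcal D\smallsetminus\mathbf C[L]$. Indeed, such a $P$ is not in $F$, because $F\cap K[\lambda]=\mathbf C[\lambda]$, and its degree over $F$ divides $2$.

If (i) holds, take $P=f(L)_+$. It is not constant and has no term of negative degree, so it is not in $\mathbf C[L]$.

Conversely, let $P\notin\mathbf C[L]$ commute with $L$. The highest coefficient of an operator commuting with $L$ is $T$-invariant, hence constant. After subtracting a polynomial in $L$, we may thus assume that $P\ne0$ has only terms of negative degree.

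If an operator commuting with $L$ has lowest term $gT^{-m}$, with $m\geq1$, then $a\,g^{-\eta}=g\,a_{-m}$. The lowest coefficient of $L^m$ satisfies the same equation, so the ratio of the two is constant. Removing lowest terms one at a time, we find a non-constant polynomial $f$ such that $P-f(L)$ has no term of negative degree. Then $f(L)_+=f(L)-P$, which commutes with $L$. ∎

When the singularities do not interact, condition (ii) becomes a difference analog of the locus equations of [AMM]. Multiple components are allowed.

**Corollary 5.3.–** *Let $D$ be an effective divisor on $X$ whose distinct components lie in distinct $\mathbf Z\eta$-orbits. Assume that*
$$\operatorname{div}a=t_\eta^*D+t_{-\eta}^*D-2D,\qquad b\in H^0\big(X,\mathcal O(D+t_\eta^*D)\big).$$
*Then $(a,b)$ is a stationary solution of the Toda hierarchy if and only if*
$$b(x)+b(x-\eta)\qquad\text{and}\qquad b(x)\,b(x-\eta)-a(x)$$
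*have no pole along any component of $D$.*

**Proof.** Only the orbits of the components of $D$ contain singular divisors. Let $Y$ be a component, of multiplicity $\mu$. Along $Y$, the functions $a_{\pm1}$ vanish to order $\mu$, and $b_0$ and $b_{-1}$ have poles of order at most $\mu$. Apart from $a_0$, the remaining $a_j$ and $b_j$ are regular.

For $p\le-2$ and $q\ge1$, expansion of the tridiagonal determinant gives
$$\begin{aligned}\Delta_{p,q}={}&\Delta_{p,-2}\,\Delta_{-1,0}\,\Delta_{1,q}-a_{-1}(\lambda-b_0)\,\Delta_{p,-3}\,\Delta_{1,q}\\&-a_1(\lambda-b_{-1})\,\Delta_{p,-2}\,\Delta_{2,q}+a_{-1}a_1\,\Delta_{p,-3}\,\Delta_{2,q}.\end{aligned}$$
The last three terms are regular along $Y$. The polynomials $\Delta_{p,-2}$ and $\Delta_{1,q}$ are regular and monic, so they have valuation zero. Hence $\Delta_{p,q}$ is regular if and only if
$$\Delta_{-1,0}=\lambda^2-(b_0+b_{-1})\lambda+(b_0b_{-1}-a_0)$$
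is regular. ∎

**6. Complements**

When $d\ge2$, only special divisors impose a condition in theorem 3.1. Let $\Gamma_Y$ be the stabilizer in $\Gamma$ of a prime divisor $Y$. Call $Y$ a *wall* if $\Gamma/\Gamma_Y$ has rank $1$.

**Proposition 6.1.–** *In the definition of apparent singularities, it is enough to consider walls. In particular, if $X$ is simple and $d\ge2$, every integrable system is algebraically integrable.*

**Proof.** By (2.2), all the $S_\gamma$ are invertible along every divisor outside finitely many orbits. So we may treat one orbit $Y+\Gamma$ at a time. Assume that $\Gamma/\Gamma_Y$ has rank $h\ge2$.

Choose a basis $\gamma_1,\dots,\gamma_d$ of $\Gamma$ such that the first $h$ coordinates vanish on $\Gamma_Y$. They define a map $Y+\Gamma\to\mathbf Z^h$ with finite fibers. Let $\Sigma$ be the inverse image of a cube $[-\rho,\rho]^h$, with $\rho$ so large that all $S_{\pm\gamma_i}$ are invertible along the divisors of the orbit outside $\Sigma$.

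Since $h\ge2$, any two points of $\mathbf Z^d$ outside $[-\rho,\rho]^h\times\mathbf Z^{d-h}$ are joined by a lattice path that avoids this set. Applying (2.2) along the path gives the required invertibility.

If $X$ is simple, the stabilizer of $Y$ in $X$ is finite, so $\Gamma_Y=0$. There are then no walls when $d\ge2$, and theorem 3.1 applies. ∎

The density hypothesis cannot be dropped. If $\eta$ has finite order $m$, then $T^m$ commutes with every operator, whatever its poles. On an elliptic curve, these are the only steps that we have excluded.

For $d\ge2$, theorem 3.1 starts from an integrable system, as the theorem of [CEO] does. We do not prove that local conditions on a single partial difference operator force it to belong to such a system.
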